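\documentclass[11pt,oneside]{book}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\title{Bend and Break for Singular Curves on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Summary}
We prove a bend and break theorem for curves on K3 surfaces which holds in every multiple of the polarisation and in every geometric genus.

Let $I$ be any irreducible component of the universal Severi variety of curves of geometric genus $h\geq 0$ in $|kL|$. We show that, on some K3 surface of Picard rank two, the closure of $I$ contains reducible curves $\sum m_iC_i$ whose components move independently in their own Severi varieties. The genera of the $C_i$ add up to $h$ or $h-1$. In particular, every rational curve on a very general K3 surface falls apart along an entire Noether--Lefschetz divisor.

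The main tool is a purity theorem for the locus where a curve breaks, which allows arbitrary multiple covers in the limit. We also give a formula for the number of broken rational curves in a complete one-parameter family.

\chapter{Introduction}
Much of what is known about singular curves on a general K3 surface comes from one construction. One writes down a reducible curve on a K3 surface of higher Picard rank and deforms it together with the surface. This goes back to Bogomolov, Mumford and Mori--Mukai \cite{MM}, and it is used systematically in Kemeny's thesis \cite{Kem}.

A result obtained in this way concerns one irreducible component of the space of curves. It is therefore important to know whether \emph{every} component degenerates to reducible curves with general components. For plane curves, a degeneration theorem is the heart of Harris's solution of the Severi problem \cite{Ha}. For rational curves on del Pezzo surfaces the same role is played by Mori's bend and break, see Testa \cite{Te}.

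Mori's argument does not apply to K3 surfaces, since their rational curves are rigid. In a non-primitive class there is the further problem that limits may be non-reduced. The purpose of this work is to prove such a degeneration theorem nonetheless.

\section{Degenerations in the universal Severi variety}
We work over $\C$. For $g\geq2$, let $\cF_g$ be the stack of pairs $(X,L)$, where $X$ is a K3 surface and $L$ is a primitive, big and nef line bundle with $(L)^2=2g-2$. It is smooth and irreducible of dimension $19$. For $k\geq1$, let $\mathcal{P}_{g,k}\to\cF_g$ be the projective bundle with fibre $|kL|$.

A \emph{Severi component of genus $h$} is an irreducible closed substack $I\subseteq\mathcal{P}_{g,k}$ of dimension $19+h$ whose general point is an integral curve of geometric genus $h$. We write $I_X\subseteq|kL|$ for its fibre over $(X,L)$. For example, let $\mathcal{V}^n_{g,k}$ be the universal Severi variety of integral curves with $n$ nodes. The closure of each of its components is a Severi component of genus $k^2(g-1)+1-n$, see \cite[\S1.1]{Kem}. In what follows we make no assumption on the singularities.

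The central problem about these spaces is the following, see \cite{De}, \cite[\S 1.1]{Kem}.
\begin{conjecture}\label{conj}
The space $\mathcal{V}^n_{g,k}$ is irreducible for $g\geq3$.
\end{conjecture}

Most progress concerns the primitive class $k=1$. There, Ciliberto--Dedieu prove the conjecture for $g\leq11$, $g\neq10$, \cite{CD}, and Bruno--Lelli-Chiesa prove it for $n\leq g-4$, \cite{BL}. Kemeny shows that the closure of the space of rational curves is connected, \cite{Kem2}. The result closest to ours is due to Chen \cite{Ch}. He shows that for $k=1$ and $h\geq1$, every component of the Severi variety of a general K3 surface contains a component of genus $h-1$ in its closure. His proof specialises to an elliptic K3 surface on which every member of $|L|$ is the union of a section and some fibres. The systems $|kL|$ with $k\geq 2$ have no such description, and we know of no corresponding result for them.

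The \emph{total genus} of an effective divisor $D=\sum m_iC_i$, with the $C_i$ integral and distinct, is the sum $\gamma(D)$ of the geometric genera of the $C_i$. On a K3 surface, a family of divisors with general member $D$ has dimension at most $\gamma(D)$.

\begin{mydef}
An irreducible closed subvariety $W$ of a linear system on a K3 surface is a \emph{movable family} if $\dim W=\gamma(D)$ for general $D\in W$. A divisor $D\in|kL|$ is \emph{broken} if the class of one of its components does not lie in $\Q L$.
\end{mydef}

A family is movable precisely when the components $C_i$ vary independently, each in a whole component of its Severi variety (Lemma \ref{movable}). A broken curve is reducible. Our main result is the following.

\begin{thm}\label{main}
Let $g\geq2$, $k\geq1$ and $h\geq0$, and let $I\subseteq\mathcal{P}_{g,k}$ be any Severi component of genus $h$. Then there is a pair $(X,L)\in\cF_g$ of Picard rank two such that $I_X$ contains a movable family of broken curves, of dimension $h$ or $h-1$.
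\end{thm}

Thus every component is a smoothing of general members of Severi varieties of other classes. This is an analogue of what is called movable bend and break in \cite{BLRT}. Theorem \ref{main} follows from two more precise statements. In positive genus one can prescribe the surface and break the curves several times.

\begin{thm}\label{positive}
Let $I$ be a Severi component of genus $h$, and let $0\leq r\leq h$. Assume that $(X,L)\in\cF_g$ contains $r$ disjoint smooth rational curves of degree zero with respect to $L$. Then $I_X$ contains a movable family of dimension at least $h-r$, such that the components of its general member span a subspace of $\Pic(X)_\Q$ of dimension at least $r+1$.
\end{thm}

A rational curve does not move on a fixed surface, so in genus zero we rely on the moduli of the surface.

\begin{thm}\label{rational}
Let $I$ be a Severi component of genus zero. Then the locus of broken curves in $I$ is nonempty and of pure dimension $18$. Each of its components dominates a Noether--Lefschetz divisor of $\cF_g$.
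\end{thm}

We do not prove Conjecture \ref{conj}. These theorems provide the degeneration step in the strategy of Harris and Testa. To finish one would have to show that the different limits lie on one component, and we do not address this. We also do not claim that the limits are reduced.

\section{Purity of the broken locus}
In positive genus it is easy to find \emph{some} broken curve in $I$. The difficulty is that its components might be in special position. One would like to free them by moving along the boundary of the space of stable maps, which is a divisor. For $k\geq2$, however, this divisor could owe its dimension to the moduli of multiple covers, while the image curve stays fixed. The next theorem shows that there is always a divisor on which this does not happen.

Let $\cX\to S$ be a family of K3 surfaces. Let $N$ be a group of line bundles on $\cX$, one of which has positive square on the fibres. We call an effective divisor on a fibre \emph{$N$-broken} if the class of one of its components does not lie in $N_\Q$.

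\begin{thm}\label{purity}
Let $S$ be an irreducible variety, and let $\cD\subseteq\cX$ be a family of curves with class in $N_\Q$. Assume that the general $D_s$ is integral of geometric genus $h$, and that $\gamma(D_s)=h$ for all $s\in S$. Then the set of $s\in S$ for which $D_s$ is $N$-broken is closed, and each of its components has codimension one.
\end{thm}

For $h=0$ the condition on $\gamma$ is automatic. For the proof we weight each boundary divisor of the space of stable maps by minus the square of a class in $N^\perp$. We show that the weighted sum has degree zero on every complete family of maps with fixed image, and then apply the negativity lemma.

The intersection computation behind this is of a familiar kind. In genus zero it is a divisor relation of the type found in \cite{Pa}, and in positive genus it is related to Hain's formula for the pullback of the theta divisor, \cite{Hain}. The idea of propagating a degeneration along a Cartier boundary divisor also appears in \cite{Ch}.

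\section{Counting broken rational curves}
The same weighted divisor can be computed globally. Let $f:C\to X$ be a map from a tree of rational curves with $f_*C\in|kL|$, and let $e$ be a node of $C$. Let $\beta_e$ be the class of the image of one of the two halves into which $e$ divides $C$, and set
$$b_e:=\frac{(\beta_e\cdot L)^2}{(L)^2}-(\beta_e)^2\geq0.$$

\begin{thm}\label{count}
Let $\cX\to T$ be a family in $\cF_g$ over a smooth projective curve. Assume that the period map is non-constant and that the very general fibre has Picard rank one. Let $\cC\to T$ be a family of nodal curves of arithmetic genus zero with smooth total space. Let $f:\cC\to\cX$ be a $T$-morphism such that $\cD:=f_*\cC$ has class $kL$ on the fibres. Then
$$\sum_e b_e=\big(c_2(T_{\cX/T})\cdot\cD\big)-\frac{(\cD)^3}{k^2(2g-2)},$$
where the sum is over the nodes of all fibres of $\cC\to T$.
\end{thm}

The proof uses a decomposition of the relative diagonal in cohomology, in the spirit of \cite{BV} and \cite{PY}. Related formulae for heights of curves on surfaces are due to Zhang, \cite{Zh}.

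\chapter{Families of singular curves}
In this chapter we collect the facts on total genus which are needed later. A \emph{family of K3 surfaces} over a variety $S$ is a smooth proper morphism of algebraic spaces $\cX\to S$ whose fibres are projective K3 surfaces. Algebraic spaces are needed because $L$ is only big and nef. A \emph{family of curves} in $\cX$ is a relative effective Cartier divisor $\cD\subseteq\cX$.

\section{Nodal models and the total genus}
\begin{lem}\label{model}
Let $\cD\subseteq\cX$ be a family of curves over an irreducible variety $S$, whose general member is integral of geometric genus $h$. Then there exist
\begin{itemize}
\item a smooth irreducible variety $S'$ with a proper, surjective, generically finite morphism $\rho:S'\to S$,
\item a flat projective family $p:\cC\to S'$ of connected nodal curves of arithmetic genus $h$,
\item a morphism $f:\cC\to\cX$ over $\rho$,
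\end{itemize}
such that $f_*C_{s'}=D_{\rho(s')}$ for all $s'\in S'$, and $C_{s'}$ is the normalisation of $D_{\rho(s')}$ for general $s'$.
\end{lem}
\begin{proof}
By Chow's lemma for algebraic spaces, there is a proper birational morphism $\cD'\to\cD$ with $\cD'$ a projective $S$-scheme. Stable maps of fixed genus and degree to the fibres of $\cD'\to S$ form a Deligne--Mumford stack which is proper over $S$, see \cite{AV} or \cite[\S2.1]{Kem}. The normalisation of the generic fibre defines a $\C(S)$-point of this stack. Take a finite cover of its closure by an irreducible variety, and let $S'$ be a resolution of singularities of this cover.

To check the equality of cycles at $s'$, restrict to a smooth curve through $s'$ and a general point of $S'$. There $f_*[\cC]=[\cD]$, and proper pushforward commutes with restriction to a fibre.
\end{proof}

We call $(S',\cC,f)$ a \emph{nodal model} of the family.

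\begin{lem}\label{tree}
In the situation of Lemma \ref{model}, we have $\gamma(D_s)\leq h$ for all $s$. If $\gamma(D_s)=h$ and $\rho(s')=s$, then:
\begin{enumerate}
\item The components of $C_{s'}$ are smooth and its dual graph is a tree.
\item If $A\subseteq C_{s'}$ is a component of positive genus, then $f(A)$ is a curve, $A$ is an \'etale cover of its normalisation, and no other component of $C_{s'}$ dominates $f(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
For each component $C_j$ of $D_s$, choose a component $A_j$ of $C_{s'}$ dominating it. Write $g(\cdot)$ for the geometric genus and $b_1$ for the first Betti number of the dual graph. Then
$$\gamma(D_s)\leq\sum_j g(A_j)\leq\sum_{A\subseteq C_{s'}}g(A)+b_1=h.$$
In case of equality we have $b_1=0$ and $g(A_j)=g(C_j)$, and all the remaining components are rational. The second claim now follows from the Hurwitz formula.
\end{proof}

\begin{lem}\label{semicont}
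For any family of curves over a variety $S$, the function $s\mapsto\gamma(D_s)$ is lower semicontinuous.
\end{lem}
\begin{proof}
The function is constructible, so we may assume that $S$ is a smooth curve. After a finite base change we can write $\cD=\sum m_j\cD_j$, where the $\cD_j$ are distinct families of curves with integral general member. Now apply Lemma \ref{tree} to each $\cD_j$.
\end{proof}

\section{Movable families}
We use the following standard fact, see \cite{DS}. On a K3 surface, an irreducible family of integral curves of geometric genus $h$ in a linear system has dimension at most $h$.

\begin{lem}\label{movable}
Let $W$ be an irreducible closed subvariety of a linear system on a K3 surface, with general member $D=\sum_{i=1}^s m_iC_i$. Then $\dim W\leq\gamma(D)$. If equality holds, then
$$W=m_1V_1+\ldots+m_sV_s,$$
where each $V_i$ is an irreducible closed family of dimension $g(C_i)$ whose general member is integral of geometric genus $g(C_i)$.
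\end{lem}
\begin{proof}
On a generically finite cover $W'$ of an open subset of $W$, the components $C_i$ define morphisms to linear systems. Let $V_i$ be the closures of their images. The map $W'\to\prod V_i$ is generically finite, and $\dim V_i\leq g(C_i)$. If $\dim W=\gamma(D)$, these inequalities are equalities and the map is dominant.
\end{proof}

\begin{lem}\label{fibres}
A Severi component $I$ of genus $h$ is proper and surjective over $\cF_g$. Every component of every fibre $I_X$ is a movable family of dimension $h$.
\end{lem}
\begin{proof}
By Lemma \ref{semicont} we have $\gamma\leq h$ on $I$. Hence all fibres have dimension at most $h$, by Lemma \ref{movable}. As $\dim I=19+h$, the proper morphism $I\to\cF_g$ is surjective, and all components of its fibres have dimension exactly $h$. They are movable, since $\gamma\leq h$.
\end{proof}

\chapter{The breaking divisor}
In this chapter we prove Theorem \ref{purity}. We keep its hypotheses and fix a nodal model $(S',\cC,f)$. By Lemma \ref{tree}, all fibres of $\cC\to S'$ are trees of smooth curves.

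\section{Construction of the divisor}
Let $e$ be a node of a fibre $C_{s'}$, and let $X$ be the corresponding K3 surface. The node divides $C_{s'}$ into two connected curves $G$ and $G'$. Let
$$v_e\in N^\perp\subseteq\Pic(X)_\Q$$
be the orthogonal projection of $f_*G$. Since $f_*G+f_*G'\in N_\Q$, interchanging $G$ and $G'$ only changes the sign of $v_e$. We set
$$b_e:=-(v_e)^2.$$
By the Hodge index theorem $N^\perp$ is negative definite. Thus $b_e\geq0$, with equality only if $v_e=0$.

Near $e$ the family $\cC$ has an equation $xy=t_e$, where $t_e$ is a nonzero function near $s'$. Over $\{t_e=0\}$ the curves $G$ and $G'$ vary in flat families. So $b_e$ is constant, say equal to $b_\alpha$, on each connected component $\Sigma_\alpha$ of the singular scheme of $p$. We define the \emph{breaking divisor}
$$\mathsf{B}:=\sum_\alpha b_\alpha\,p_*[\Sigma_\alpha].$$
It is an effective $\Q$-divisor on $S'$, given near $s'$ by $\sum_e b_e\operatorname{div}(t_e)$.

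\begin{lem}\label{support}
Let $Z\subseteq S$ be the locus of $N$-broken curves. Then $\operatorname{Supp}\mathsf{B}=\rho^{-1}(Z)$.
\end{lem}
\begin{proof}
If all components of $D_{\rho(s')}$ have class in $N_\Q$, then all the $v_e$ vanish. Conversely, assume all the $v_e$ vanish, and let $A$ be a component of $C_{s'}$. The subcurves cut off by the nodes on $A$ then have class in $N_\Q$, as does the whole curve. Hence $f_*A\in N_\Q$. Finally, every component of $D_{\rho(s')}$ is dominated by some $A$.
\end{proof}

\section{Families of maps with fixed image}
The following is the key step.

\begin{prop}\label{degreezero}
Let $T\to S'$ be a morphism from a smooth projective curve whose image in $S$ is a point $s$. Then $\deg(\mathsf{B}_{|T})=0$.
\end{prop}
\begin{proof}
Write $X=X_s$ and $D=D_s$. We are free to replace $T$ by a finite cover. We may therefore assume that $\cC_T$ is a union of families of nodal curves $Y_i\to T$ with smooth connected general fibres, glued along sections according to a tree. We call the nodes given by these sections \emph{persistent}. For a persistent node $e$ on $Y_i$, we denote the section by $\sigma_{e,i}$. The sections on $Y_i$ are disjoint and lie in the smooth locus of $Y_i\to T$.

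Replace each $Y_i$ by its minimal resolution. This replaces a non-persistent node $e$ by $\operatorname{ord}(t_e)$ nodes, all with the same class $\pm v_e$. The normal bundle of the branch $\{t_e=0\}$ is the tensor product of the two tangent lines at the node, \cite[XIII.3]{ACG}. Thus
$$\deg(\mathsf{B}_{|T})=\sum_i\Big(\sum_{e\in\mathrm{Per}_i}b_e\,(\sigma_{e,i})^2+\sum_{e\in\mathrm{Nod}_i}b_e\Big),$$
where $\mathrm{Per}_i$ is the set of persistent nodes on $Y_i$, and $\mathrm{Nod}_i$ is the set of nodes in the fibres of $Y_i\to T$.

If $\{w_a\}$ is an orthogonal basis of $N^\perp\subseteq\Pic(X)_\Q$, then $b_e=-\sum_a(w_a\cdot v_e)^2/(w_a)^2$. So it suffices to prove that, for each $w\in N^\perp$,
\begin{equation}\label{goal}
\sum_i\Big(\sum_{e\in\mathrm{Per}_i}(w\cdot v_e)^2(\sigma_{e,i})^2+\sum_{e\in\mathrm{Nod}_i}(w\cdot v_e)^2\Big)=0.
\end{equation}

For $e\in\mathrm{Per}_i$, let $n_{e,i}=\pm(w\cdot v_e)$ be the degree of $f^*w$ on the part of a general fibre of $\cC_T$ which $e$ separates from $Y_i$. Consider the $\Q$-divisor class
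$$A_i:=f^*w+\sum_{e\in\mathrm{Per}_i}n_{e,i}\,\sigma_{e,i}$$
on $Y_i$. Its degree on a fibre is $(w\cdot D)=0$.

We claim that $A_i$ is numerically equivalent to a vertical $\Q$-divisor. This is clear if the general fibre of $Y_i$ is rational, so assume that it has positive genus. By Lemma \ref{tree} it is an \'etale cover of the normalisation of a fixed component $C_j$ of $D$. \'Etale covers of a fixed curve are rigid. Hence, after a further base change, $f_{|Y_i}$ factors through a morphism $u:Y_i\to C'$ to a smooth curve, which is an isomorphism on the general fibre. In particular $f^*w$ is pulled back from $C'$.

Now let $e\in\mathrm{Per}_i$ with $n_{e,i}\neq0$. The connected curve which $e$ separates from $Y_i$ is then not contracted by $f$. By Lemma \ref{tree}, its image is a union of components of $D$ other than $C_j$. Therefore $f(\sigma_{e,i})$ lies in the finite set $C_j\cap\bigcup_{l\neq j}C_l$, and $u(\sigma_{e,i})$ is a point $x$. The divisors $\sigma_{e,i}$ and $u^*x$ differ by a vertical divisor. So $A_i$ is the sum of a vertical divisor and the pullback of a divisor of degree zero on $C'$. This proves the claim.

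We now compute $\sum_i(A_i)^2$ in two ways. For $e\in\mathrm{Nod}_i$, let $G_e$ be one of the two halves into which $e$ divides its fibre in $Y_i$. Since the fibres are reduced trees,
\begin{equation}\label{orth}
(G_e)^2=-1,\qquad (G_e\cdot G_{e'})=0\quad\text{for }e\neq e'.
\end{equation}
The $G_e$ and the class of a fibre span the vertical divisors numerically. By the definition of $A_i$, the number $(A_i\cdot G_e)$ is the degree of $f^*w$ on the corresponding half of the whole fibre of $\cC_T$. It therefore equals $\pm(w\cdot v_e)$, and the claim gives
\begin{equation}\label{first}
(A_i)^2=-\sum_{e\in\mathrm{Nod}_i}(w\cdot v_e)^2.
\end{equation}

On the other hand, we may expand the definition of $A_i$. We have $(f^*w)^2=0$ on $Y_i$, since $f(Y_i)\subseteq D$ has dimension at most one. If $e$ joins $Y_i$ and $Y_l$, then $n_{e,i}=-n_{e,l}$ and $(f^*w\cdot\sigma_{e,i})=(f^*w\cdot\sigma_{e,l})$. So the mixed terms cancel in the sum over $i$, and
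\begin{equation}\label{second}
\sum_i(A_i)^2=\sum_i\sum_{e\in\mathrm{Per}_i}(w\cdot v_e)^2(\sigma_{e,i})^2.
\end{equation}
Comparing (\ref{first}) with (\ref{second}) gives (\ref{goal}).
\end{proof}

Note that the rational components in this proof may be contracted, or may be covers of any degree with moving branch points.

\begin{proof}[Proof of Theorem \ref{purity}]
By Lemma \ref{support}, $Z=\rho(\operatorname{Supp}\mathsf{B})$ is a proper closed subset of $S$. Suppose it has a component of codimension at least two. After removing the other components from $S$, we may assume that $Z$ is nonempty and of codimension at least two.

Let $S'\to S''\to S$ be the Stein factorisation of $\rho$. Then $\mathsf{B}$ is a nonzero effective divisor which is exceptional for the birational morphism $S'\to S''$. By Proposition \ref{degreezero} it is nef over $S''$. The negativity lemma \cite[Lemma 3.39]{KM} says that if an exceptional $\Q$-Cartier divisor is relatively nef, then its negative is effective. This is a contradiction.
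\end{proof}

\begin{remark}
The assumption on $\gamma$ cannot be dropped. Take for $S$ the whole universal linear system, near a general one-nodal K3 surface. The curves containing the exceptional $(-2)$-curve form a component of the broken locus, and it has codimension two.
\end{remark}

\chapter{Curves of positive genus}
In this chapter we prove Theorem \ref{positive}. If $E$ is a smooth rational curve and $(M\cdot E)=0$, then $M_{|E}$ is trivial, so containing $E$ imposes at most one condition on $|M|$. Either this condition lowers the total genus, or we can apply purity.

\section{Specialising to a surface with a new $(-2)$-curve}
\begin{prop}\label{step}
Let $\cX\to\Delta$ be a family of K3 surfaces over a smooth connected curve with a point $0\in\Delta$. Let $N$ be a group of line bundles on $\cX$ which spans $\Pic(X_t)_\Q$ for very general $t$. Assume that $X_0$ contains a smooth rational curve $E$ orthogonal to $N$.

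Let $M$ be a line bundle on $\cX$, and let $S$ be an irreducible closed subvariety of the relative linear system $|M|$ which dominates $\Delta$. Assume that $\dim S=h+1$ and that the general member of $S$ is integral of geometric genus $h\geq1$. Then the fibre $S_0$ contains a movable family of $N$-broken curves, of dimension $h$ or $h-1$.
\end{prop}
\begin{proof}
The fibre $S_0$ is projective of pure dimension $h$, and $(M\cdot E)=0$. So there is an irreducible closed subset $W\subseteq S_0$ of dimension at least $h-1$ whose members all contain $E$. They are $N$-broken, since $E\notin N_\Q$. For general $D\in W$, Lemmas \ref{semicont} and \ref{movable} give
$$h-1\leq\dim W\leq\gamma(D)\leq h.$$
If $\gamma(D)=h-1$, then $W$ is movable and we are done.

Assume $\gamma(D)=h$. By Lemma \ref{semicont}, the locus $S^\circ\subseteq S$ where $\gamma=h$ is open. By Theorem \ref{purity}, there is an irreducible divisor $Z\subseteq S^\circ$ through $D$ consisting of $N$-broken curves. There are no such curves on the very general $X_t$, so $Z$ does not dominate $\Delta$. Hence $Z\subseteq S_0$. The closure of $Z$ has dimension $h$ and its general member has total genus $h$, so it is the required family.
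\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We argue by induction on $r$. The case $r=0$ is Lemma \ref{fibres}. Let $r\geq1$, and let $E_1,\ldots,E_r\subseteq X$ be the given curves.

The deformations of $X$ to which $L,E_1,\ldots,E_{r-1}$ extend form a smooth family whose very general member has Picard rank $r$. Choose a curve in this family through $X$ and a very general point. After normalising and shrinking it, we obtain a family $\cX\to\Delta$ with $X_0=X$ and the following properties. The curves $E_1,\ldots,E_{r-1}$ deform to disjoint smooth rational curves on all fibres. Together with $L$ they generate a group $N$ which spans $\Pic(X_t)_\Q$ for very general $t$. The curve $E_r$ is orthogonal to $N$.

By induction, for very general $t$ the fibre $I_{X_t}$ contains a movable family of dimension at least $h-r+1\geq1$ whose components span $N_\Q$. Write it as $\sum m_iV_i$, as in Lemma \ref{movable}. The relative Hilbert schemes parametrising such data have countably many components. Hence, after replacing $\Delta$ by a finite cover, the $V_i$ are the general fibres of irreducible closed subvarieties $S_i$ of relative linear systems $|M_i|$, each dominating $\Delta$. The fibre product of the $S_i$ is flat over $\Delta$, and $I$ is closed. It follows that
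$$\sum_i m_i(S_i)_0\subseteq I_X.$$

Set $h_i=\dim V_i$, and label the families so that $h_1\geq1$. Let $W_1\subseteq(S_1)_0$ be the movable family given by Proposition \ref{step}. For $i\geq2$, let $W_i$ be any component of $(S_i)_0$. It has dimension $h_i$ and its members have total genus at most $h_i$, so it is movable too.

Set $W=\sum m_iW_i\subseteq I_X$. Addition of effective divisors is a finite morphism, so
$$\dim W=\sum_i\dim W_i\geq\sum_i h_i-1\geq h-r.$$
The general member of $W$ has total genus at most $\sum\dim W_i$, so $W$ is movable. The span of its components contains the classes $M_i$, and hence $N_\Q$. By the choice of $W_1$ it also contains a class outside $N_\Q$. Its dimension is therefore at least $r+1$.
\end{proof}

\chapter{Rational curves}
By purity, Theorem \ref{rational} will follow once we find a single broken curve in $I$. In Section \ref{weier} we construct a complete family of elliptic K3 surfaces. In Section \ref{breakrat} we show that a union of rational curves cannot remain unbroken along it. In Section \ref{countsec} we prove Theorem \ref{count}.

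\section{A complete family of Weierstrass surfaces}\label{weier}
Let $A$ and $B$ be binary forms of degrees $8$ and $12$. Call the pair $(A,B)$ \emph{minimal} if there is no point of $\proj^1$ at which $A$ vanishes to order at least $4$ and $B$ vanishes to order at least $6$. If $(A,B)$ is minimal and $4A^3+27B^2\neq0$, then
$$y^2=x^3+Ax+B$$
defines a surface with at worst rational double points. Its minimal resolution is an elliptic K3 surface with a section. Writing $O$ for the section and $F$ for a fibre, the class $L=O+gF$ is primitive, big and nef, with $(L)^2=2g-2$.

Let $G=\mathrm{SL}_2\times\mathbb{G}_m$ act on such pairs, where $\mathbb{G}_m$ has weights $4$ and $6$. Let $\overline{\mathfrak{M}}$ be the projective GIT quotient. By \cite{Mi}, the stable pairs are exactly the minimal ones, and the strictly semistable points of $\overline{\mathfrak{M}}$ are represented by the pairs $(a\,u_0^4u_1^4,\,b\,u_0^6u_1^6)$. The pairs with vanishing discriminant have the form $(-3Q^2,2Q^3)$ for a quartic $Q$. Thus the open set $\mathfrak{M}\subseteq\overline{\mathfrak{M}}$ which parametrises K3 surfaces has a complement of dimension one.

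\begin{lem}\label{complete}
There is a smooth projective curve $T$, a ruled surface $P\to T$, and a family of K3 surfaces $\cX\to T$ with a relative elliptic fibration $q:\cX\to P$ and a section $O\simeq P$ of $q$, such that the following hold. Here $\phi$ denotes the class of a fibre over $T$.
\begin{enumerate}
\item There is a divisor class $F$ on $P$ with $(F)^2=0$ and $(F\cdot\phi)=1$.
\item We have $O_{|O}\equiv-2F-\lambda\phi$ for some $\lambda>0$.
\item There are two sections $\tau_1,\tau_2:T\to\cX$ with $q\circ\tau_1\neq q\circ\tau_2$, such that each point $\tau_i(t)$ lies on a $(-2)$-curve of $X_t$ orthogonal to $O$ and $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the surfaces $y^2=x^3+ax^2+bx$, where $a$ and $b$ are general binary forms of degrees $4$ and $8$, as in \cite[\S3.1]{Kem}. Each has eight singular points, lying over the eight zeroes of $b$. These surfaces depend on $5+9-4=10$ moduli. Take a general complete intersection curve in the closure of this locus in $\overline{\mathfrak{M}}$. It avoids the one-dimensional set $\overline{\mathfrak{M}}\setminus\mathfrak{M}$.

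The quotient stack of the stable locus by $G$ is a separated Deligne--Mumford stack. So a finite cover $T$ of our curve lifts to this stack. The lift consists of a rank two bundle on $T$ with trivial determinant, a line bundle $\Lambda$ on $T$, and sections
$$A\in H^0(P,\mathbb{L}^4),\qquad B\in H^0(P,\mathbb{L}^6),\qquad \mathbb{L}:=\mathcal{O}_P(2)\otimes\Lambda,$$
where $P$ is the projectivisation of the rank two bundle. Set $F=c_1(\mathcal{O}_P(1))$. Since the determinant is trivial, $(F)^2=0$. A power of $\Lambda$ is the pullback of the ample GIT line bundle on $\overline{\mathfrak{M}}$, so $\lambda:=\deg\Lambda$ is positive.

Let $\mathcal{Y}\to P$ be the corresponding Weierstrass fibration. Its zero section lies in the smooth locus and has normal bundle $\mathbb{L}^{-1}$. After a further finite base change, $\mathcal{Y}\to T$ admits a simultaneous resolution $\cX\to T$ as an algebraic space, \cite{Ar}. Choose two singular points of the geometric generic fibre of $\mathcal{Y}\to T$, and a point of $\cX$ over each. After one more base change these extend to sections $\tau_1$ and $\tau_2$. The singular locus of $\mathcal{Y}\to T$ is closed, so each $\tau_i(t)$ lies on an exceptional curve of $X_t\to Y_t$.
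\end{proof}

\section{Breaking rational curves}\label{breakrat}
\begin{prop}\label{exists}
Every Severi component $I$ of genus zero contains a broken curve.
\end{prop}
\begin{proof}
Take the family of Lemma \ref{complete}, with $L=O+gF$. By Lemma \ref{fibres}, after a finite base change the morphism $T\to\cF_g$ lifts to $I$. This gives a family of curves $\cD\subseteq\cX$ with
$$\cD\equiv k(O+gF)+c\phi$$
for some integer $c$. All components of all the $D_t$ are rational, by Lemma \ref{semicont}. Suppose for a contradiction that no $D_t$ is broken.

Set $w:=O+(2-g)F$. On each fibre $w$ is orthogonal to $L$, and hence to every component of $D_t$. After a finite base change, we may assume that each component of $\cD$ has integral general fibre over $T$. A resolution of such a component is a surface fibred in rational curves. The pullback of $w$ to this surface has degree zero on every component of every fibre. It is therefore numerically a multiple of the fibre, and its square is zero. Thus
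$$(w^2\cdot\cD)=0.$$

By Lemma \ref{complete} we have $(O^3)=4\lambda$, $(O^2\cdot F)=-\lambda$ and $(O\cdot F^2)=(F^3)=0$. Hence
$$\big(w^2\cdot(O+gF)\big)=4\lambda-(4-g)\lambda=g\lambda,\qquad (w^2\cdot\phi)=2-2g.$$
We conclude that
$$c=\frac{kg\lambda}{2g-2}>0.$$

Next, let $E\subseteq X_t$ be a $(-2)$-curve orthogonal to $L$. Since $D_t$ is not broken, it does not contain $E$. As $(D_t\cdot E)=0$, it is disjoint from $E$. So $\cD$ is disjoint from the two sections $\tau_i$. Let $\Gamma_i\subseteq P$ be the image of $q\circ\tau_i$, and set $a_i:=(F\cdot\Gamma_i)$. Then
$$0=(\cD\cdot\tau_i)=kg\,a_i+c,$$
so $a_i<0$. But $\Gamma_i\equiv F+a_i\phi$, which gives $(\Gamma_1\cdot\Gamma_2)=a_1+a_2<0$. This is impossible, since $\Gamma_1$ and $\Gamma_2$ are distinct irreducible curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
The locus of broken curves in $I$ is nonempty by Proposition \ref{exists}. Apply Theorem \ref{purity}, with $N=\mathbb{Z}L$, to the irreducible components of an \'etale chart of $I$. This shows that each component $Z$ of the broken locus has dimension $18$.

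The morphism $I\to\cF_g$ is finite, so the image of $Z$ is an irreducible divisor. All its points have Picard rank at least two, so it lies in the countable union of the Noether--Lefschetz divisors. It is therefore one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $h=0$, take a very general point of a divisor given by Theorem \ref{rational}. For $h\geq1$, apply Theorem \ref{positive} with $r=1$ to a very general pair $(X,L)$ containing a $(-2)$-curve orthogonal to $L$. Such pairs exist for every $g$, as one sees by deforming the surfaces of Lemma \ref{complete}.
\end{proof}

\section{The number of broken curves}\label{countsec}
\begin{proof}[Proof of Theorem \ref{count}]
Write $\pi:\cX\to T$, and let $\mathbb{V}=L^\perp\subseteq R^2\pi_*\Q$. For very general $t$ the Hodge structure $\mathbb{V}_t$ is irreducible, and the period map is non-constant. So the theorem of the fixed part gives $H^0(T,\mathbb{V})=0$, and by duality $H^2(T,\mathbb{V})=0$.

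By the Leray spectral sequence, there is a class $\Theta\in H^2(\cX,\pi^*\mathbb{V})$ whose restriction to each fibre is the orthogonal projection $H_2(X_t,\Q)\to\mathbb{V}_t$. We write $\langle\;,\,\rangle$ for the cup product followed by the intersection form on $\mathbb{V}$. Set $\ell=[\cD]$ and $d=k^2(2g-2)$. We compute $\int_\cX\langle\Theta,\Theta\rangle\,\ell$ in two ways.

For each node $e$ of a fibre of $\cC\to T$, choose one half $G_e$ of that fibre, and let $v_e\in\mathbb{V}_t$ be the projection of $f_*G_e$. By (\ref{orth}), the class $f^*\Theta+\sum_e v_e[G_e]$ vanishes on every component of every fibre. The fibres have no first cohomology, so this class comes from $H^2(T,\mathbb{V})=0$. Therefore
\begin{equation}\label{lhs}
\int_\cX\langle\Theta,\Theta\rangle\,\ell=\int_\cC f^*\langle\Theta,\Theta\rangle=-\sum_e(v_e)^2=\sum_e b_e.
\end{equation}

Now let $\phi$ be the class of a fibre of $\pi$. Choose $o\in H^4(\cX,\Q)$ of degree one on the fibres. After adding a multiple of $\phi\ell$, we may assume $\int_\cX o\,\ell=0$. On $\cX\times_T\cX$, with subscripts denoting pullbacks from the two factors and $\delta$ the class of the diagonal, consider
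$$\epsilon:=\delta-o_1-o_2-\frac{1}{d}\,\ell_1\ell_2-\langle\Theta_1,\Theta_2\rangle.$$
This class vanishes on each fibre $X_t\times X_t$. These fibres have no odd cohomology, and $H^2(T,\mathbb{V})=0$. So the Leray spectral sequence shows that $\epsilon$ is a linear combination of $\phi\ell_1$ and $\phi\ell_2$.

We have $\int_\cX o\,\ell=0$, $o^2=0$ and $\pi_*(\Theta\ell)=0$. Hence each term of $\epsilon$ pairs to zero with $\ell_1o_2$ and with $o_1\ell_2$, which forces $\epsilon=0$. Restricting to the diagonal gives
$$c_2(T_{\cX/T})=2o+\frac{1}{d}\,\ell^2+\langle\Theta,\Theta\rangle.$$
Multiplying by $\ell$ and comparing with (\ref{lhs}) completes the proof.
\end{proof}

\end{document}
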